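\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\addtocounter{paraga}{1}\noindent{\bf\arabic{paraga}.}\ }
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\A{\mathbb A}
\def\D{\mathcal D}\def\E{\mathcal E}\def\Id{\mathrm{Id}}\def\eps{\varepsilon}

\title{\textbf{Optimal normal forms and stability times for finitely differentiable Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal size of the remainder in the resonant normal form of a $C^\ell$ near-integrable Hamiltonian, for every frequency, every size $\eps$ of the perturbation and every real $\ell\geq2$. For a linear integrable part it is $\eps K^{j-\ell}$ in the $C^j$ norm, where $K$ is the lowest order of a resonance that passes within distance $\eps$ of the frequency without containing it. This improves a theorem of Bounemoura, in which $K$ is replaced by a quantity that can be much smaller. We also treat non-linear integrable parts, and we prove matching lower bounds in both cases. As applications, we obtain optimal stability times for the actions and the optimal stability exponent of a Diophantine invariant torus.
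\end{abstract}

\section{Introduction and main results}\label{s1}

\paraga Fix $n\geq2$ and let $\T^n=\R^n/\Z^n$. We write $|\,.\,|$ for the Euclidean norm, $B_\rho\subset\R^n$ for the closed ball of radius $\rho$ around the origin, and $\D_\rho=\T^n\times B_\rho$. We study Hamiltonians $H(\theta,I)=h(I)+f(\theta,I)$, with $f$ small, near the unperturbed torus $\{I=0\}$. Its frequency $\omega=\nabla h(0)$ is assumed to be non-zero.

Let $F$ be the smallest subspace spanned by integer vectors that contains $\omega$, let $d=\dim F$, and let $\Pi_F$ be the orthogonal projection onto $F$. An integer vector is orthogonal to $\omega$ exactly when it lies in $F^\perp$, and $\omega$ is called non-resonant when $d=n$. We put $l_\omega(I)=\omega\cdot I$, and we denote by $[f]_\omega$ the average of $f$ along the flow of $l_\omega$. A resonant normal form is an identity
\begin{equation}\label{nf}
H\circ\Phi=h+[f]_\omega+g+R,\qquad\{g,l_\omega\}=0,
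\end{equation}
in which $\Phi$ is symplectic and close to the identity, and $g$ is small compared with $f$. The question is how small the remainder $R$ can be made when $f$ has finite regularity.

\paraga The starting point is the work of Bounemoura \cite{Bou13}. To state his result, define for $\nu>0$
\[ Q_\omega(\nu)=\min\left\{\max\left(|k|,\nu^{-1}|k\cdot\omega|\right)\;\middle|\;k\in\Z^n,\ k\cdot\omega\neq0\right\}. \]
This tends to infinity as $\nu\to0$, and $Q_\omega(\nu)\leq2Q_\omega(2\nu)$. Choose an integer $p\geq1$ with $p\Pi_F\Z^n\subset\Z^n$. Testing the minimum on $p\Pi_Fk$ gives
\begin{equation}\label{Qp}
Q_\omega(\nu)\leq p\max\left(|\Pi_Fk|,\nu^{-1}|k\cdot\omega|\right),\qquad k\in\Z^n,\ k\cdot\omega\neq0.
\end{equation}
So restricting the minimum to $k\in F$ changes it by a bounded factor, and $Q_\omega(\nu)$ is comparable to the function $\Delta^*_\omega(\nu^{-1})$ of \cite{Bou13}. If $\omega$ is Diophantine with exponent $\tau$, then $Q_\omega(\nu)\geq c\nu^{-1/(1+\tau)}$.

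Let $h=l_\omega$, and let $f$ have size $\eps$ in $C^\ell$, with $\ell\geq2$ an integer. For each integer $1\leq j\leq\ell-1$, Theorem 1.1 of \cite{Bou13} gives a transformation of class $C^j$ for which $R$ has size $\eps Q_\omega(\eps)^{j-\ell}$ in $C^j$. The actions are then stable for a time of order $\eps^{-1}Q_\omega(\eps)^{\ell-2}$. An example, adapted from \cite{Bou12}, drifts in time $\eps^{-1}Q_\omega(\eps)^{\ell-1}$ along a sequence of values of $\eps$. For non-linear $h$ there are similar estimates, whose accuracy is left open in \cite{Bou13}.

H\"older Hamiltonians were later treated by Barbieri, Marco and Massetti \cite{BMM}, and near a Diophantine invariant torus by Barbieri and Farr\'e \cite{BF24}. They combine analytic smoothing with P\"oschel's normal form \cite{Pos93}. Their stability times have the exponent $\ell-1$, but they lose a power of a logarithm and require $\ell$ to be large with respect to $n$.

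\paraga We will show that the problem is governed by a different function,
\[ K_\omega(\nu)=\min\left\{|k|\;\middle|\;k\in\Z^n,\ 0<|k\cdot\omega|\leq\nu|k|\right\}. \]
This is the lowest order of a resonant hyperplane $k^\perp$ that comes within distance $\nu$ of $\omega$ and does not contain it. It is finite, and $K_\omega(\nu)\geq Q_\omega(\nu)$.

If $\omega$ is resonant, the two functions are comparable. Indeed, take a non-zero $k'\in\Z^n\cap F^\perp$, and add multiples of it to a vector realizing $Q_\omega(\nu)$ until the norm first reaches $Q_\omega(\nu)$. This shows that
\begin{equation}\label{KQ}
K_\omega(\nu)\leq Q_\omega(\nu)+|k'|.
\end{equation}

If $\omega$ is non-resonant, $K_\omega$ can be much larger than $Q_\omega$. For instance, let $n=2$, $k_0\in\Z^2\setminus\{0\}$ and $\nu=|k_0\cdot\omega|/(4|k_0|)$. A vector $k$ realizing $K_\omega(2\nu)$ is not parallel to $k_0$, so
\[ |\omega|\leq|\omega||\det(k,k_0)|\leq|k\cdot\omega||k_0|+|k_0\cdot\omega||k|\leq\tfrac32|k||k_0\cdot\omega|. \]
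Therefore
\begin{equation}\label{gap}
Q_\omega(\nu)\leq4|k_0|,\qquad K_\omega(2\nu)\geq\tfrac23|\omega||k_0\cdot\omega|^{-1}.
\end{equation}
The ratio $K_\omega(2\nu)/Q_\omega(\nu)$ is thus unbounded unless $\omega$ is badly approximable, and in particular for almost every $\omega\in\R^2$. When $|k_0\cdot\omega|=|k_0|^{-\tau}$, the two bounds in \eqref{gap} are of order $\nu^{-1/(1+\tau)}$ and $\nu^{-\tau/(1+\tau)}$.

\paraga We now give the statements. For $\ell=m+\beta$, with $m\in\N$ and $0<\beta\leq1$, we set
\[ |f|_\ell=\max\left\{\max_{0\leq i\leq m}\sup\|D^if\|,\ \sup_{0<|x-y|\leq1}\frac{\|D^mf(x)-D^mf(y)\|}{|x-y|^\beta}\right\}, \]
with operator norms, and $|f|_0=\sup|f|$. We say that $f$ is of class $C^\ell$ if $|f|_\ell$ is finite. For integer $\ell$, this class contains the usual one, with the usual norm. A number $0<\eta\leq1/4$, which may be arbitrarily small, is fixed throughout.

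Consider first
\begin{equation}\label{C1}\tag{C1}
H=l_\omega+f\ \text{ on }\D_1,\qquad|f|_\ell\leq\eps.
\end{equation}

\begin{theorem}\label{thmlin}
Let $H$ be as in \eqref{C1}, with $\ell\geq2$, and put $Q=Q_\omega(\eps)$ and $K=K_\omega((1+\eta)\eps)$. If $Q\geq C$, there is a real-analytic symplectic embedding $\Phi:\D_{1-\eta}\to\D_1$ such that \eqref{nf} holds with
\[ |\Phi-\Id|_{\ell-1}\leq CQ^{-1},\qquad|g|_{\ell-1}\leq C\eps Q^{-1},\qquad|R|_j\leq C_j\eps K^{j-\ell}\quad(0\leq j\leq\ell). \]
The constant $C$ depends only on $n,\ell,\eta$, and $C_j$ only on $n,\ell,\eta,j$.
\end{theorem}

Since $K\geq Q/2$, this recovers the estimates of \cite[Theorem 1.1]{Bou13}. The shape of the action domain plays no role, and for $j=\ell-1$ one may count $g$ as part of the remainder. Besides replacing $Q$ by $K$, the theorem provides a single analytic transformation for all $j$, allows any real $\ell\geq2$, and has constants independent of $\omega$. The estimate on $R$ is optimal for every $\omega$ and every $\eps$.

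\begin{theorem}\label{optlin}
Let $\ell\geq2$ and $1\leq j\leq\ell-1$. There is $c>0$, depending only on $n,\ell,\eta,j$ and $F$, such that for every $\eps>0$ some real-analytic $H$ as in \eqref{C1} has the following property. If \eqref{nf} holds on $\D_{1-\eta}$, where $\Phi$ is symplectic, $\Phi$ and $g$ are continuously differentiable, $|\Phi-\Id|_j\leq c$ and $|g|_j\leq c\eps$, then
\[ |R|_j\geq c\,\eps\,K_\omega((1-\eta)\eps)^{j-\ell}. \]
\end{theorem}

By interpolation, the lower bound extends to $0\leq j<1$ among normal forms for which $|R|_\ell$ is of order $\eps$. The step function $K_\omega$ may jump by unbounded factors, so a constant in its argument is not harmless. This is why we keep track of $\eta$.

\paraga Next we allow a non-linear integrable part:
\begin{equation}\label{C2}\tag{C2}
H=h+f\ \text{ on }\D_1,\qquad\nabla h(0)=\omega,\qquad|\nabla^2h|_{\ell-1}\leq1,\qquad|f|_\ell\leq\eps.
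\end{equation}
Let $\sigma_r(\theta,I)=(\theta,rI)$. For a function $u$ on $\D_{(1-\eta)r}$ we write $|u|_{j,r}=|u\circ\sigma_r|_j$, so that each derivative in the actions is weighted by $r$.

\begin{theorem}\label{thmnonlin}
Let $H$ be as in \eqref{C2}, with $\ell\geq2$. Let $\sqrt\eps\leq r\leq\eta/2$, and put $Q=Q_\omega(r)$ and $K=K_\omega((1+\eta)r)$. If $Q\geq C$, there is a symplectic embedding $\Phi:\D_{(1-\eta)r}\to\D_r$ of class $C^\ell$ such that \eqref{nf} holds with
\[ |\sigma_r^{-1}\circ\Phi\circ\sigma_r-\Id|_{\ell-1}\leq C\eps r^{-2}Q^{-1},\qquad|g|_{\ell-1,r}\leq C\eps Q^{-1},\qquad|R|_{j,r}\leq C_j\eps K^{j-\ell} \]
for $0\leq j\leq\ell$. The constants have the same dependence as in Theorem~\ref{thmlin}.
\end{theorem}

In \cite[Theorem 1.3]{Bou13} the remainder is of size $r^2Q^{j-\ell}$, and $h$ has one more derivative. Our bound is attained for every non-degenerate $h$, convex ones included.

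\begin{theorem}\label{optnonlin}
Let $\ell\geq2$ and $1\leq j\leq\ell-1$. Let $h$ be as in \eqref{C2}, and assume that $|\nabla^2h(0)x|\geq m|x|$ for some $m>0$ and all $x\in\R^n$. There is $c>0$ such that for all $0<\sqrt\eps\leq r\leq c$, some real-analytic $f$ with $|f|_\ell\leq\eps$ has the following property. If \eqref{nf} holds on $\D_{(1-\eta)r}$, where $\Phi$ is symplectic, $\Phi$ and $g$ are continuously differentiable, $|\sigma_r^{-1}\circ\Phi\circ\sigma_r-\Id|_j\leq c$ and $|g|_{j,r}\leq cr^2$, then
\[ |R|_{j,r}\geq c\,\eps\,K_\omega((1-3\eta)mr)^{j-\ell}. \]
\end{theorem}

\paraga The proof has two ingredients. First, we solve a truncated Hamilton--Jacobi equation by one application of the contraction principle, in place of repeated averaging. Small divisors are handled by Bohr's inequality \cite{Boh35}, so that neither logarithms nor derivatives are lost. Second, we observe that below the order $K/8$, the harmonics that this step cannot remove either all commute with $l_\omega$ or all lie on one line. In the latter case they form an integrable system, which we put exactly into action-angle form. An exact integration also follows a resonant normal form in \cite{Kri22}, for a different purpose. The lower bounds are a quantitative version of Poincar\'e's argument against the existence of first integrals, applied in the linear case to the example of \cite{Bou12}.

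Section~\ref{s2} contains the applications to stability; we do not discuss the splitting of invariant manifolds. Section~\ref{s3} contains the proofs of the main results, and Appendix~\ref{app} lists the estimates on H\"older norms that we use. We write $u\lesssim v$ for $u\leq Cv$, where $C$ depends only on $n,\ell,\eta$ and the index of the norm involved, unless otherwise stated. Our convention for the Poisson bracket is $\{u,v\}=\partial_\theta u\cdot\partial_Iv-\partial_Iu\cdot\partial_\theta v$.

\section{Applications to stability estimates}\label{s2}

\paraga Let $T(\eps,\delta)$ be the infimum of the times $t>0$ for which some $H$ as in \eqref{C1} has a solution that stays in $\D_{1/2}$ on $[0,t]$ and satisfies $|\Pi_F(I(t)-I(0))|\geq\delta$.

\begin{theorem}\label{stab}
Let $\ell\geq2$ and let $\omega$ be non-resonant. There is $C=C(n,\ell,\eta)$ such that for $CQ_\omega(\eps)^{-1}\leq\delta\leq1/2$,
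\[ \delta\eps^{-1}K_\omega((1+\eta)\eps)^{\ell-1}\lesssim T(\eps,\delta)\lesssim\delta\eps^{-1}K_\omega((1-\eta)\eps)^{\ell-1}. \]
The first inequality also holds for resonant $\omega$.
\end{theorem}

\begin{proof}
The image of the map $\Phi$ of Theorem~\ref{thmlin} contains $\D_{1/2}$. In the variables $(\varphi,J)=\Phi^{-1}(\theta,I)$ we have $\Pi_F\dot J=-\Pi_F\partial_\varphi R$, since the harmonics of $[f]_\omega+g$ lie in $F^\perp$. Hence
\[ |\Pi_F(I(t)-I(0))|\lesssim Q^{-1}+\eps K^{1-\ell}|t|, \]
which gives the first inequality. For the second, we use the example of \cite{Bou12} with a vector $k$ realizing $K_\omega((1-\eta)\eps)$:
\begin{equation}\label{ex}
f=-\frac{k\cdot\omega}{|k|^2}\,k\cdot I+\mu\cos(2\pi k\cdot\theta),\qquad\mu=c\eps|k|^{-\ell}.
\end{equation}
The first term has norm at most $(1-\eta)\eps$, so $|f|_\ell\leq\eps$ for small $c=c(n,\ell,\eta)$. The function $k\cdot\theta$ is a first integral. The solution with $k\cdot\theta(0)=1/4$ and $I(0)=0$ satisfies $I(t)=2\pi\mu tk$.
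\end{proof}

\paraga We turn to resonant frequencies, to non-linear $h$, and to the whole range $\ell>1$. For $d=1$, conservation of energy controls $\Pi_FI$ for all times, so we assume $d\geq2$. Let $K^F_\omega(\nu)$ be defined like $K_\omega(\nu)$, but with $k\in\Z^n\cap F$. Define $T_r(\eps,\delta)$ like $T(\eps,\delta)$, with \eqref{C2}, $\D_{r/2}$ and $\delta r$ in place of \eqref{C1}, $\D_{1/2}$ and $\delta$. When $\ell<2$, solutions need not be unique, and all of them are taken into account.

\begin{theorem}\label{stabgen}
Let $\ell>1$, $d\geq2$ and $0<\delta\leq1/4$. With constants depending only on $n,\ell$ and $\omega$,
\[ \delta\eps^{-1}K^F_\omega(C\eps/\delta)^{\ell-1}\lesssim T(\eps,\delta)\lesssim\delta\eps^{-1}K^F_\omega(\eps/2)^{\ell-1}, \]
and, for $\sqrt\eps\leq r\leq1$,
\[ \delta r\eps^{-1}K^F_\omega(Cr/\delta)^{\ell-1}\lesssim T_r(\eps,\delta)\lesssim\delta r\eps^{-1}K^F_\omega(r/C)^{\ell-1}. \]
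\end{theorem}

For fixed $\delta$, the bounds match up to constants, including the one in the argument of $K_\omega^F$. In particular this answers the question of \cite{Bou13} on the accuracy of the non-linear stability estimates. Optimality is meant within the class \eqref{C2}; a particular $h$, a convex one for example, may be more stable.

For resonant $\omega$, the function $K_\omega^F$ can be much larger than $K_\omega$, as \eqref{KQ} and \eqref{gap} show for $\omega\in\R^2\times\{0\}$. The actions $\Pi_FI$ are then stable for longer than even the optimal normal form predicts. We do not determine the exact dependence on $\delta$ in this case.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{stabgen}]
For $T$, use \eqref{ex} with $k\in F$ realizing $K_\omega^F(\eps/2)$.

For $T_r$, let $k\in F$ realize $K^F_\omega(r/C)$, and choose a vector $e$ of the canonical basis with $|k\cdot e|\geq|k|/\sqrt n$. Put $b=\beta e$ and
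\[ h(I)=\frac{\omega\cdot I}{1+b\cdot I},\qquad f=\mu\cos(2\pi k\cdot\theta),\qquad\mu=c\eps|k|^{-\ell}, \]
where $\beta,c>0$ are small enough, in terms of $n,\ell,\omega$, for \eqref{C2} to hold. The level set $\{h=E\}$ is the hyperplane $(\omega-Eb)\cdot I=E$, and on it $\nabla h$ is parallel to $\omega-Eb$.

Take $E=(k\cdot\omega)/(k\cdot b)$, so that $k\cdot(\omega-Eb)=0$ and $|E|\leq\sqrt n\,r/(C\beta)$. For large $C$, the hyperplane contains a point $I_0\in B_{r/4}$. It then contains the line $I_0+\R k$, along which $k\cdot\nabla h=0$. So there is a solution with $k\cdot\theta(t)=1/4$ and $I(t)=I_0+2\pi\mu tk$, which gives the bound.
\end{proof}

This is a channel of fast drift in the sense of Nekhoroshev \cite{Nek77}. Note that $n$ fixed rational functions $h$ serve for all $r$ and $\eps$. The lower bounds are proved at the end of \S\ref{s3}.

\paraga Our last application concerns an invariant torus. Let $\omega$ be non-resonant and
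\begin{equation}\label{C3}\tag{C3}
H=l_\omega+f\in C^\ell(\D_1),\qquad f(\theta,0)=0,\qquad\partial_If(\theta,0)=0.
\end{equation}

\begin{theorem}\label{torus}
Let $\ell>3$.
\begin{enumerate}
\item[(i)] For $H$ as in \eqref{C3}, there is $C$ such that for $r\leq1/4$, every solution with $|I(0)|\leq r$ satisfies
\[ |I(t)-I(0)|\leq r/2,\qquad|t|\leq C^{-1}r^{-1}K_\omega(Cr)^{\ell-3}. \]
If $f=\sum a_{ij}(\theta,I)I_iI_j$ with $a_{ij}\in C^\ell$, the exponent $\ell-3$ can be replaced by $\ell-1$, and $\ell>1$ is enough.
\item[(ii)] Let $\xi(r)\to\infty$ as $r\to0$, arbitrarily slowly. There exist $H$ as in \eqref{C3}, $c>0$, a sequence $r_j\to0$, and solutions with $|I(0)|\leq r_j$ such that
\[ |I(t_j)-I(0)|\geq r_j,\qquad0<t_j\leq\xi(r_j)r_j^{-1}K_\omega(cr_j)^{\ell-3}. \]
If $\tau>0$ and $|k\cdot\omega|\leq\gamma|k|^{-\tau}$ for infinitely many $k\in\Z^n$, one can also ensure that $K_\omega(cr_j)=O(r_j^{-1/(1+\tau)})$.
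\end{enumerate}
\end{theorem}

Thus the optimal stability exponent of a Diophantine torus in class $C^\ell$ is $1+(\ell-3)/(1+\tau)$. In \cite{BF24} (arXiv version), the time $r^{-1-(\ell-1)/(1+\tau)}|\log r|^{1-\ell}$ is stated for $H\in C^\ell$ with $\ell>2n+1$. The proof there uses the $C^\ell$ norms of the Taylor coefficients of $H$ along the torus, which need not be finite under \eqref{C3}. Part (ii), with $\omega$ badly approximable, shows that some additional regularity is necessary for that exponent. Under the second hypothesis of (i), we obtain that exponent without the logarithm.

In the example below, a conserved quantity moves the frequency onto successive resonances. This idea is borrowed from \cite{FF}, where the conserved quantity is an action; here it is the energy.

\begin{proof}
(i) By Taylor's formula, $f=\sum a_{ij}I_iI_j$ with $a_{ij}\in C^{\ell-2}$. So $(4r)^{-1}H\circ\sigma_{4r}$ is as in \eqref{C1}, with regularity $\ell-2$ and $\eps=O(r)$. If $a_{ij}\in C^\ell$, the regularity is $\ell$. Apply Theorem~\ref{stabgen} with $\delta=1/8$ to this Hamiltonian and to its opposite.

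(ii) Take best approximations $k_j\in\Z^n$, meaning that $|k\cdot\omega|\geq|k_j\cdot\omega|$ for $0<|k|\leq|k_j|$, with $|k_j|\to\infty$. Then $k_j\cdot\omega\to0$, and $K_\omega(\nu_j)=|k_j|$ for $\nu_j=|k_j\cdot\omega|/|k_j|$. Under the last hypothesis of (ii), we can choose them with $|k_j\cdot\omega|\leq\gamma|k_j|^{-\tau}$, so that $|k_j|\leq(\gamma/\nu_j)^{1/(1+\tau)}$.

Passing to a subsequence, we may assume that $|k_j\cdot e|\geq|k_j|/\sqrt n$ for a fixed basis vector $e$. Put
\[ b=e/4,\qquad E_j=\frac{k_j\cdot\omega}{k_j\cdot b},\qquad r_j=\frac{8\sqrt n\,\nu_j}{|\omega|}, \]
so that $4\nu_j\leq|E_j|\leq4\sqrt n\,\nu_j$. Let $\phi$ be smooth and supported in $[-2,2]$, with $0\leq\phi(x)\leq x^2$ and $\phi(x)=x^2$ on $[-1,1]$. After a further extraction, we have for all $j$
\[ |k_j||E_j|\leq1,\qquad|k_{j+1}||E_j|\geq2,\qquad|E_j|\leq|\omega|,\qquad4^j\leq\xi(r_j), \]
and
\[ |k_i\cdot(\omega-E_jb)|\geq\tfrac12|k_i\cdot\omega|\quad(i<j),\qquad2E_j^2\sum_{i<j}|k_i\cdot\omega|^{-1}\leq r_j/2. \]
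We also assume $(|k_j|)$ increasing. Define
\[ W(\theta,E)=c_1\sum_{j\geq1}2^{-j}|k_j|^{-\ell}\phi(|k_j|E)\sin(2\pi k_j\cdot\theta). \]
The series converges in $C^\ell$, and $|\partial_EW|\leq1/4$ for small $c_1\leq1$. Let $H(\theta,I)$ be the solution $E$ of
\[ E(1+b\cdot I)-W(\theta,E)=\omega\cdot I. \]
The derivative $D$ of the left-hand side with respect to $E$ lies in $[1/2,3/2]$, so $H$ is well defined and of class $C^\ell$ on $\D_1$. It satisfies \eqref{C3}, because $W$ and $\partial_EW$ vanish at $E=0$.

On $\{H=E\}$ we have $D\partial_IH=\omega-Eb$ and $D\partial_\theta H=\partial_\theta W$. In the time $s$ defined by $dt=D\,ds$, the equations become
\[ \theta'=\omega-Eb,\qquad I'=-\partial_\theta W(\theta,E). \]
Start from $\theta(0)=0$ and $I(0)=E_j(\omega-E_jb)/|\omega-E_jb|^2$. This point has energy $E_j$, and $|I(0)|\leq r_j$. The terms of $W$ with index $i>j$ vanish at $E_j$. A term with $i<j$ contributes at most $2E_j^2|k_i\cdot\omega|^{-1}$ to $I(s)-I(0)$, as one sees by integrating the cosine. Finally $k_j\cdot\theta(s)=0$ for all $s$. Hence
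\[ \left|I(s)-I(0)+2\pi c_12^{-j}|k_j|^{2-\ell}E_j^2\,s\,k_j\right|\leq r_j/2. \]
So the displacement reaches $r_j$ at a time $O(2^jr_j^{-1}|k_j|^{\ell-3})$. This proves (ii) after discarding finitely many $j$.
\end{proof}

\section{Proof of the main results}\label{s3}

\paraga We begin on the whole annulus $\A=\T^n\times\R^n$, with a H\"older analogue of the analytic normal forms of \cite{Pos93,DG96}. For a subspace $V\subset\R^n$, let $[u]_V$ be the part of $u$ whose harmonics lie in $V$. This is an average over a closed subgroup of $\T^n$, so it increases none of our norms. We have $[u]_\omega=[u]_{F^\perp}$, and we write $\bar u=[u]_{\{0\}}$.

\begin{proposition}\label{ana}
Let $\ell>1$ and $H=l_\omega+s(I)+f(\theta,I)$ on $\A$, with $|s|_{\ell+1}\leq\nu$ and $|f|_\ell\leq\eps\leq\nu$. Let $N\geq1$ and $\alpha>0$ satisfy
\[ |k\cdot\omega|\geq\alpha\quad\text{for }k\in\Z^n\setminus V,\ |k|\leq N,\qquad\qquad\nu N\leq c_0\alpha, \]
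where $c_0=c_0(n,\ell)$ is small. Then there are a real-analytic symplectic diffeomorphism $\Phi$ of $\A$ and a real-analytic function $g=[g]_V$ such that $H\circ\Phi=l_\omega+s+g+R$, with
\[ |\Phi-\Id|_{\ell-1}\lesssim\eps/\alpha,\qquad|R|_j\lesssim\eps N^{j-\ell}\quad(0\leq j\leq\ell), \]
\[ |g|_\ell\lesssim\eps,\qquad|g|_{\ell+1}\lesssim N\eps,\qquad|g-[f]_V|_{\ell-1}\lesssim\eps/N. \]
\end{proposition}

\begin{proof}
Put $\zeta=\nu N/\alpha\leq c_0$, and let $P_N$ be the smoothing operator of Appendix~\ref{app}. To a bounded continuous function $U$ on $\A$ we associate $g=[P_NU]_V$ and the solution $S$ of
\begin{equation}\label{hom}
\omega\cdot\partial_\theta S=g-P_NU
\end{equation}
given by Lemma~\ref{bohr}. Both are real-analytic and depend linearly on $U$. By \eqref{smooth} and Lemma~\ref{bohr}, for $0\leq j\leq\ell$,
\begin{equation}\label{lin}
|g|_j+\alpha|S|_j\lesssim|U|_j,\qquad|g|_{j+1}+\alpha|S|_{j+1}\lesssim N|U|_j.
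\end{equation}
With $u=\partial_\theta S$ and $v=\partial_IS$, define
\[ \mathcal TU=f(\theta,I+u)+\big(s(I+u)-s(I)\big)-\big(g(\theta+v,I)-g(\theta,I)\big). \]
We look for a fixed point in $\mathcal B=\{U\;|\;|U|_\ell\leq M\eps\}$, which is complete for the uniform distance. Until $M\geq1$ is chosen, implicit constants do not depend on it.

For $U\in\mathcal B$, we apply the first part of \eqref{lin} with $j=1$ and the second with $j=\ell$:
\[ |u|_0+|v|_0\lesssim M\eps/\alpha,\qquad|u|_\ell+|v|_\ell\lesssim MN\eps/\alpha\leq M\zeta. \]
If $M\zeta$ is small, then $|u|_\ell,|v|_\ell\leq1$. By \eqref{comp}, the first term of $\mathcal TU$ has $C^\ell$ norm at most $C_1\eps$, with $C_1=C_1(n,\ell)\geq1$. By \eqref{diff}, the other two have $C^\ell$ norms bounded, up to constants, by
\[ \nu|u|_\ell\lesssim M\zeta\eps\qquad\text{and}\qquad|v|_0|g|_{\ell+1}+|v|_\ell|g|_1\lesssim M^2\zeta\eps. \]
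So $\mathcal T(\mathcal B)\subset\mathcal B$ if we take $M=2C_1$ and then $c_0$ small.

For $U,U'\in\mathcal B$, the mean value theorem and \eqref{lin} with $j=0$ give
\begin{align*}
|\mathcal TU-\mathcal TU'|_0&\leq(|f|_1+|s|_1)|u-u'|_0+|g|_1|v-v'|_0+|g-g'|_1|v'|_0\\
&\lesssim(\nu N/\alpha+\eps N/\alpha)|U-U'|_0\lesssim\zeta|U-U'|_0.
\end{align*}
Thus $\mathcal T$ is a contraction for small $c_0$. Let $U$ be its fixed point. Combining $U=\mathcal TU$ with \eqref{hom}, we find
\begin{equation}\label{HJ}
H(\theta,I+u)=\omega\cdot I+s(I)+g(\theta+v,I)+(U-P_NU)(\theta,I).
\end{equation}
As $|S|_{\ell+1}\lesssim\zeta$, Lemma~\ref{gen} provides $\Theta$ and $\Phi=\Phi_S$, with $|\Theta^{-1}-\Id|_\ell\lesssim1$ and $|\Phi-\Id|_{\ell-1}\lesssim|S|_\ell\lesssim\eps/\alpha$. Equation \eqref{HJ} says that $H\circ\Phi=l_\omega+s+g+R$, with $R=(U-P_NU)\circ\Theta^{-1}$. The bounds on $R$ follow from \eqref{comp} and \eqref{smooth}, and the first two bounds on $g$ from \eqref{lin}.

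Finally, \eqref{diff} at order $\ell-1$ gives $|U-f|_{\ell-1}\lesssim\nu|S|_\ell\lesssim\eps/N$. The last bound follows, since $g-[f]_V=[(P_NU-U)+(U-f)]_V$.
\end{proof}

\paraga With $V=F^\perp$, Proposition~\ref{ana} only allows $N$ of order $Q_\omega(\nu)$. The next lemma describes the harmonics that prevent us from reaching $K_\omega(\nu)$.

\begin{lemma}\label{line}
Let $\Gamma$ be a subgroup of $\Z^n$, and suppose that no $k\in\Gamma$ satisfies both $|k|<K$ and $0<|k\cdot\omega|\leq\nu|k|$. Let
\[ \E=\{k\in\Gamma\;|\;|k|\leq K/8,\ |k\cdot\omega|\leq\nu K/8\}. \]
If $k_0\in\E$ and $k_0\cdot\omega\neq0$, then $|k_0\cdot\omega|>\nu|k_0|$ and $\E\subset\R k_0$.
\end{lemma}

\begin{proof}
The first assertion is the hypothesis applied to $k_0$. Suppose that $k_1\in\E$ is independent of $k_0$. The plane they span contains a vector $x=t_0k_0+t_1k_1$ with $x\cdot\omega=0$ and $|x|=K/2$. Rounding $t_0$ and $t_1$ to the nearest integers, we get $z\in\Gamma$ with $|z-x|\leq K/8$ and $|z\cdot\omega|\leq\nu K/8$. If $z\cdot\omega=0$, replace $z$ by $z+k_0$. In both cases $K/4\leq|z|\leq3K/4$ and $0<|z\cdot\omega|\leq\nu K/8\leq\nu|z|$, a contradiction.
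\end{proof}

The harmonics on this line can be removed exactly, provided the resonance $k_0^\perp$ is not reached.

\begin{lemma}\label{integ}
Let $\ell\geq2$ and $N\geq1$. Let $k_0\in\Z^n$ be primitive, and suppose that $\lambda=k_0\cdot\omega/|k_0|\geq\nu\geq\eps$. Let $G=l_\omega+s(I)+g(\theta,I)$ on $\A$, where $g$ depends on $\theta$ only through $k_0\cdot\theta$, and
\[ |s|_{\ell+1}\lesssim\nu,\quad|g|_\ell\lesssim\eps,\quad|g|_{\ell+1}\lesssim N\eps,\quad|\nabla s|_0+|\partial_Ig|_0\leq(1-\eta/5)\lambda. \]
Then there are functions $S(\theta,I)$ and $\gamma(I)$ such that $G(\theta,I+\partial_\theta S)=\omega\cdot I+s(I)+\gamma(I)$, with
\[ |S|_\ell\lesssim\frac{\eps}{k_0\cdot\omega},\qquad|S|_{\ell+1}\lesssim N,\qquad|\gamma-\bar g|_{\ell-1}\lesssim\frac{\nu\eps}{k_0\cdot\omega}. \]
They are real-analytic if $s$ and $g$ are.
\end{lemma}

\begin{proof}
Let $e=k_0/|k_0|$ and $b=(s+g)/\lambda$, so that $|b|_\ell\lesssim1$ and $|b|_{\ell+1}\lesssim N$. Then $G=l_\omega\circ A$, where $A(\theta,I)=(\theta,I+be)$. The map $A$ preserves each line parallel to $e$ in the action space, and its derivative along such a line lies in $[\eta/5,2]$. So $A$ is a diffeomorphism, and its inverse has bounded differential. Write this inverse as $(\theta,Y)\mapsto(\theta,Y+a(\theta,Y)e)$. By \eqref{inv}, $|a|_\ell\lesssim1$ and $|a|_{\ell+1}\lesssim N$.

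We have $1+e\cdot\partial_Ya\in[1/2,5/\eta]$, and the same holds for $\bar a$. Hence $Y\mapsto Y+\bar a(Y)e$ is also a diffeomorphism, and its inverse $I\mapsto Y(I)$ is such that $Y-\Id$ satisfies the same bounds as $a$. Put
\[ w(\theta,I)=a(\theta,Y(I))-\bar a(Y(I)),\qquad\gamma(I)=\omega\cdot Y(I)-\omega\cdot I-s(I). \]
Then $\bar w=0$, $w$ depends on $\theta$ only through $k_0\cdot\theta$, and \eqref{comp} gives $|w|_\ell\lesssim1$ and $|w|_{\ell+1}\lesssim N$. Since $I+we=Y+a(\theta,Y)e$, we have $G(\theta,I+we)=\omega\cdot Y(I)$, that is,
\begin{equation}\label{w}
\lambda w+\big(s(I+we)-s(I)\big)+\tilde g=\gamma,\qquad\tilde g=g(\theta,I+we).
\end{equation}

We now improve the bound on $w$. Equation \eqref{w} reads $w=q(\gamma-\tilde g)$, where
\[ q^{-1}=\lambda+\int_0^1e\cdot\nabla s(I+twe)\,dt\in[\eta\lambda/5,2\lambda]. \]
We have $|q|_\ell\lesssim\lambda^{-1}$ and $|\tilde g|_\ell\lesssim\eps$. From $\bar w=0$ we get $\gamma=\overline{q\tilde g}/\bar q$. Therefore $|\gamma|_\ell\lesssim\eps$ and $|w|_\ell\lesssim\eps/\lambda$.

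Define
\[ S(\theta,I)=|k_0|^{-1}\int_0^1t\,w\big(\theta+te/|k_0|,I\big)\,dt. \]
The function $t\mapsto w(\theta+te/|k_0|,I)$ is $1$-periodic with zero mean, so an integration by parts gives $e\cdot\partial_\theta S=w$. As $S$ depends on $\theta$ only through $k_0\cdot\theta$, this means that $\partial_\theta S=we$. The bounds on $S$ follow from $|S|_j\leq|w|_j/|k_0|$. Lastly, averaging \eqref{w} and using \eqref{diff}, we obtain $|\gamma-\bar g|_{\ell-1}\lesssim\nu|w|_{\ell-1}\lesssim\nu|S|_\ell$. All these operations preserve analyticity.
\end{proof}

\paraga Theorems~\ref{thmlin} and \ref{thmnonlin} are special cases of the following statement.

\begin{proposition}\label{main}
Let $\ell\geq2$ and $H=l_\omega+s(I)+f(\theta,I)$ on $\D_1$, with
\begin{equation}\label{hyp}
|s|_{\ell+1}\leq\nu,\qquad|f|_\ell\leq\eps\leq\nu,\qquad|\nabla s|_0+|\partial_If|_0\leq(1+\eta/2)\nu.
\end{equation}
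Put $Q=Q_\omega(\nu)$ and $K=K_\omega((1+\eta)\nu)$. If $Q$ is large enough in terms of $n,\ell,\eta$, there is a symplectic embedding $\Phi:\D_{1-\eta}\to\D_1$ of class $C^\ell$, real-analytic if $s=0$, such that
\[ H\circ\Phi=l_\omega+s+[f]_\omega+g+R,\qquad\{g,l_\omega\}=0, \]
\[ |\Phi-\Id|_{\ell-1}\lesssim\frac{\eps}{\nu Q},\qquad|g|_{\ell-1}\lesssim\frac\eps Q,\qquad|R|_j\lesssim\eps K^{j-\ell}\quad(0\leq j\leq\ell). \]
\end{proposition}

\begin{proof}
Choose a smooth radial $1$-Lipschitz map $\chi:\R^n\to B_1$, with bounded derivatives, which is the identity on $B_{1-\eta/2}$. Replace $s$ and $f$ by $s(\chi(I))$ and $f(\theta,\chi(I))$, which are defined on $\A$. The last inequality in \eqref{hyp} is preserved, and the first two hold with $C_0\nu$ and $C_0\eps$, where $1\leq C_0\lesssim1$. It is enough to construct $\Phi$ on $\A$ for the extended Hamiltonian, because for large $Q$ it will map $\D_{1-\eta}$ into $\D_{1-\eta/2}$.

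Let $\alpha=\nu K/8$ and $N=cK$, where $c=\min(1,c_0/C_0)/8$. Since $K\geq Q/2$, we have $N\geq1$, $N^{-1}\lesssim Q^{-1}$ and $\eps/\alpha\lesssim\eps/(\nu Q)$. Let $\E$ be the set of Lemma~\ref{line}, for $\Gamma=\Z^n$ and the parameter $(1+\eta)\nu$. It contains every $k\in\Z^n$ with $|k|\leq N$ and $|k\cdot\omega|<\alpha$. So Proposition~\ref{ana} applies to any subspace $V\supset\E$, and gives
\[ H\circ\Phi_1=l_\omega+s+g_1+R_1,\qquad g_1=[g_1]_V. \]
If $\E\subset F^\perp$, we take $V=F^\perp$, $\Phi=\Phi_1$, $g=g_1-[f]_\omega$ and $R=R_1$, and the proof is complete.

Otherwise, Lemma~\ref{line} gives a vector $k_0$ with $\E\subset\R k_0$ and $\lambda=k_0\cdot\omega/|k_0|>(1+\eta)\nu$, after a change of sign if necessary. We may assume that $k_0$ is primitive, and we take $V=\R k_0$. By the definition of $Q$,
\begin{equation}\label{k0}
k_0\cdot\omega\geq\nu Q.
\end{equation}
As $\ell\geq2$, we have $|g_1-[f]_V|_1\lesssim\eps/N$. For large $Q$, it follows that
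\[ |\nabla s|_0+|\partial_Ig_1|_0\leq(1+3\eta/4)\nu\leq(1-\eta/5)\lambda. \]
So Lemma~\ref{integ} applies to $G=l_\omega+s+g_1$. By \eqref{k0}, it yields $|S|_2\leq|S|_\ell\lesssim\eps/(\nu Q)$, which is small. The map $\Phi_2=\Phi_S$ of Lemma~\ref{gen} then satisfies
\[ G\circ\Phi_2=l_\omega+s+\gamma,\qquad|\Phi_2-\Id|_{\ell-1}\lesssim\frac{\eps}{\nu Q},\qquad|\Phi_2-\Id|_\ell\lesssim N. \]
We set $\Phi=\Phi_1\circ\Phi_2$, $g=\gamma-[f]_\omega$ and $R=R_1\circ\Phi_2$. Clearly $\{g,l_\omega\}=0$, and the bound on $\Phi$ follows from \eqref{comp}.

For the remainder, $|R|_0\lesssim\eps N^{-\ell}$, and \eqref{comp} gives
\[ |R|_\ell\lesssim|R_1|_\ell+|R_1|_1|\Phi_2-\Id|_\ell\lesssim\eps+\eps N^{2-\ell}\lesssim\eps. \]
The intermediate norms are bounded by \eqref{interp}. For $g$, we write
\[ g=(\gamma-\bar g_1)+\overline{g_1-[f]_V}+(\bar f-[f]_\omega). \]
The first two terms are $\lesssim\eps/Q$ in $C^{\ell-1}$, by Lemma~\ref{integ}, \eqref{k0} and Proposition~\ref{ana}. A non-zero integer vector in $F^\perp$ with norm at most $N$ would belong to $\E\subset\R k_0$, which is impossible. So $P_N$ annihilates the third term, which is therefore $\lesssim\eps/N$ in $C^{\ell-1}$ by \eqref{smooth}.
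\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmlin} and \ref{thmnonlin}]
Theorem~\ref{thmlin} is the case $s=0$, $\nu=\eps$. For Theorem~\ref{thmnonlin}, write
\begin{equation}\label{scale}
r^{-1}(H\circ\sigma_r-h(0))=l_\omega+s+f_r,\qquad f_r=r^{-1}f\circ\sigma_r.
\end{equation}
By \eqref{C2}, we have $|s|_{\ell+1}\leq r$, $|f_r|_\ell\leq\eps/r\leq r$ and $|\partial_If_r|_0\leq\eps\leq\eta r/2$. Apply Proposition~\ref{main} with $(r,\eps/r)$ in place of $(\nu,\eps)$. Then conjugate the transformation by $\sigma_r$, which keeps it symplectic, and multiply the normal form by $r$.
\end{proof}

\paraga The two optimality theorems also come from a single statement.

\begin{lemma}\label{poincare}
Let $\ell\geq2$, $1\leq j\leq\ell-1$ and $0<a\leq1$. Let $H=l_\omega+s(I)+\mu\cos(2\pi k\cdot\theta)$ on $\D_1$, with $\mu>0$, $|s|_{\ell+1}\leq\nu$ and $k\cdot\omega\neq0$. Suppose that, for some $I_*\in B_{1-2\eta}$,
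\[ k\cdot(\omega+\nabla s(I_*))=0,\qquad|\Pi_Fk|+\nu^{-1}|k\cdot\omega|\geq a|k|. \]
Let $H\circ\Phi=l_\omega+s+g+R$ on $\D_{1-\eta}$, where $\Phi$ is symplectic, $\Phi$ and $g$ are continuously differentiable, and $\{g,l_\omega\}=0$. There is $c=c(n,\ell,\eta,j,a)>0$ such that if $|\Phi-\Id|_j\leq c$ and $|g|_j\leq c\nu$, then $|R|_j\geq c\mu|k|^j$.
\end{lemma}

\begin{proof}
We may assume that $k\cdot\omega>0$. The function
\[ B=|k|^{-1}\Pi_Fk\cdot I-\nu^{-1}(s+g) \]
satisfies $|B|_j\lesssim1$. It commutes with $l_\omega+s+g$. Indeed, its first term does because $g$ is invariant under translations of $\theta$ by $F$, and its second term does because $\{s+g,l_\omega\}=0$.

For small $c$, the inverse $\Phi^{-1}$ is defined on $\D_{1-3\eta/2}$, and $|\Phi^{-1}-\Id|_j\lesssim c$ there. Put $\tilde B=B\circ\Phi^{-1}$. Then
\begin{equation}\label{br}
\{\tilde B,H\}=\{B,R\}\circ\Phi^{-1},\qquad|\{\tilde B,H\}|_{j-1}\lesssim|R|_j.
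\end{equation}
On the torus $\{I=I_*\}$, since $k\cdot\nabla s(I_*)=-k\cdot\omega$,
\[ k\cdot\partial_I\tilde B=|k|^{-1}|\Pi_Fk|^2+\nu^{-1}k\cdot\omega+O(c|k|)\geq a^2|k|/8 \]
for small $c$. On the same torus, with $\omega_*=\omega+\nabla s(I_*)$,
\[ \{\tilde B,H\}=\omega_*\cdot\partial_\theta\tilde B+2\pi\mu\sin(2\pi k\cdot\theta)\,k\cdot\partial_I\tilde B. \]
Multiply by $\sin(2\pi k\cdot\theta)$ and integrate over $\T^n$. The first term disappears after an integration by parts, as $k\cdot\omega_*=0$. Hence
\[ \int_{\T^n}\{\tilde B,H\}(\theta,I_*)\sin(2\pi k\cdot\theta)\,d\theta\geq\pi\mu a^2|k|/8. \]
By \eqref{br} and the decay of the Fourier coefficients of a $C^{j-1}$ function, the left-hand side is $\lesssim|k|^{1-j}|R|_j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{optlin} and \ref{optnonlin}]
If $k$ realizes $K_\omega(\nu')$, then
\begin{equation}\label{a}
|k|\leq C_F\left(|\Pi_Fk|+|k\cdot\omega|/\nu'\right),
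\end{equation}
where $C_F$ depends only on $F$. This is obvious if $F=\R^n$. Otherwise it follows from \eqref{KQ}, \eqref{Qp} and $Q_\omega\geq1$.

For Theorem~\ref{optlin}, take $f$ as in \eqref{ex}, with $k$ realizing $K_\omega((1-\eta)\eps)$. By \eqref{a}, Lemma~\ref{poincare} applies with $s=[f]_\omega$, $\nu=\eps$ and $I_*=0$.

For Theorem~\ref{optnonlin}, let $k$ realize $K_\omega((1-3\eta)mr)$, and let $f=c_1\eps|k|^{-\ell}\cos(2\pi k\cdot\theta)$ with $c_1$ small. Then $[f]_\omega=0$. In \eqref{scale}, the map $r^{-1}\nabla s$ converges in $C^1$ to $\nabla^2h(0)$ as $r\to0$. So for small $r$, the set $\nabla s(B_{1-2\eta})$ contains the ball $B_{(1-3\eta)mr}$, and in particular the vector $-(k\cdot\omega)k/|k|^2$. This provides $I_*$. By \eqref{a}, Lemma~\ref{poincare} applies to \eqref{scale} with $\nu=r$ and $\mu=c_1\eps r^{-1}|k|^{-\ell}$.
\end{proof}

\paraga It remains to prove the lower bounds in Theorem~\ref{stabgen}. Here a first integral of the normal form takes the place of Lemma~\ref{integ}.

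\begin{proof}[Proof of the lower bounds in Theorem~\ref{stabgen}]
Implicit constants may now depend on $\omega$. After the scaling \eqref{scale}, which does not change the time, and the extension used in Proposition~\ref{main}, it suffices to prove the following. Let $H=l_\omega+s+f$ on $\A$, with $|s|_{\ell+1}\leq\nu$ and $|f|_\ell\leq\eps\leq\nu$. Let $\nu'=C\nu/\delta$ and $K=K^F_\omega(\nu')$. Then every solution satisfies
\begin{equation}\label{goal}
|\Pi_F(I(t)-I(0))|\lesssim\delta/C+\eps K^{1-\ell}|t|,
\end{equation}
provided $C\geq1/c_0$, and the implicit constant does not depend on $C$.

Let $N=K/(8p)$ and $\alpha=\nu'N$. If $N<1$, then \eqref{goal} follows from $|\dot I|\leq\eps$, so assume that $N\geq1$. Apply Lemma~\ref{line} with the parameter $\nu'$ to $\Gamma=\Z^n\cap F$, in which no non-zero vector is orthogonal to $\omega$. If $\E=\{0\}$, let $V=F^\perp$. Otherwise $\E\subset\R k_0$, with $k_0\in F$ and $|k_0\cdot\omega|>\nu'|k_0|$, and we let $V=F^\perp\oplus\R k_0$.

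If $k\in\Z^n\setminus V$ and $|k|\leq N$, then $p\Pi_Fk$ lies in $\Gamma\setminus\E$ and has norm at most $K/8$. Hence $|k\cdot\omega|>\alpha$. Moreover $\nu N/\alpha=\delta/C\leq c_0$. So Proposition~\ref{ana} applies, with $|\Phi-\Id|_0\lesssim\delta/C$ and $|R|_1\lesssim\eps K^{1-\ell}$. In the new variables $(\varphi,J)$, consider the vector-valued function
\[ \mathcal I=\Pi_FJ+\frac{s+g}{k_0\cdot\omega}\,k_0, \]
where the second term is omitted if $V=F^\perp$. Along the flow of $l_\omega+s+g$, the derivative of $s+g$ is $\omega\cdot\partial_\varphi g$. Since $\partial_\varphi g\in V$, the derivative of $\Pi_FJ$ is
\[ -\Pi_F\partial_\varphi g=-\frac{\omega\cdot\partial_\varphi g}{k_0\cdot\omega}\,k_0, \]
or zero if $V=F^\perp$. So $\mathcal I$ is a first integral of $l_\omega+s+g$. We also have $|\mathcal I-\Pi_FJ|_1\lesssim\nu/\nu'=\delta/C$. Along a solution of $H\circ\Phi$, it follows that $|\dot{\mathcal I}|=|\{\mathcal I,R\}|\lesssim\eps K^{1-\ell}$, and this gives \eqref{goal}.
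\end{proof}

\appendix
\section{Technical estimates}\label{app}

We use the following classical inequalities; see \cite[Appendix A]{Hor76}, where the convention for integer exponents is the same as ours. They hold on $\A$, and on the domains $\D_\rho$ whenever the compositions are defined. For $0\leq t\leq1$,
\begin{equation}\label{interp}
|u|_{(1-t)i+tj}\lesssim|u|_i^{1-t}|u|_j^t,\qquad|uv|_j\lesssim|u|_0|v|_j+|u|_j|v|_0.
\end{equation}
If $|a|_1\lesssim1$, then
\begin{equation}\label{comp}
|u\circ(\Id+a)|_j\lesssim|u|_j\quad(j\leq1),\qquad|u\circ(\Id+a)|_j\lesssim|u|_j+|u|_1|a|_j\quad(j\geq1).
\end{equation}
Writing $u\circ(\Id+a)-u=\int_0^1Du\circ(\Id+ta)\,a\,dt$, we deduce that if $|a|_{\max(j,1)}\lesssim1$, then
\begin{equation}\label{diff}
|u\circ(\Id+a)-u|_j\lesssim|a|_0|u|_{j+1}+|a|_j|u|_1.
\end{equation}
If $\Id+a$ is a diffeomorphism with inverse $\Id+a'$, and $|a|_1+|a'|_1\lesssim1$, then $|a'|_j\lesssim1+|a|_j$. Inserting this into $a'=-a\circ(\Id+a')$ and using \eqref{comp}, we get
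\begin{equation}\label{inv}
|a'|_j\lesssim|a|_j,\qquad j\geq0.
\end{equation}

Fix a function $\kappa$ on $\R^{2n}$ whose Fourier transform is smooth, real, even, supported in the unit ball, and equal to $1$ near the origin. For $N\geq1$, let $P_N$ be the convolution with $N^{2n}\kappa(N\,\cdot\,)$. If $u$ is bounded on $\A$, then $P_Nu$ is real-analytic and involves only the harmonics $|k|\leq N$ of $u$. For $0\leq j\leq\ell$,
\begin{equation}\label{smooth}
|P_Nu|_j\lesssim|u|_j,\qquad|P_Nu|_{j+1}\lesssim N|u|_j,\qquad|u-P_Nu|_j\lesssim N^{j-\ell}|u|_\ell.
\end{equation}

The next lemma is Bohr's inequality \cite{Boh35}, without the sharp constant.

\begin{lemma}\label{bohr}
Let $u=\sum u_k(I)e^{2\pi ik\cdot\theta}$ be a finite sum in which every $k$ satisfies $|k\cdot\omega|\geq\alpha$. Then $S=\sum(2\pi ik\cdot\omega)^{-1}u_k(I)e^{2\pi ik\cdot\theta}$ solves $\omega\cdot\partial_\theta S=u$, and $|S|_j\leq C\alpha^{-1}|u|_j$ for all $j\geq0$, with an absolute constant $C$.
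\end{lemma}

\begin{proof}
Choose a smooth function on $\R$ equal to $(2\pi ix)^{-1}$ for $|x|\geq1$. It belongs to the Sobolev space $H^1(\R)$, so it is the Fourier transform of some $\psi\in L^1(\R)$. Comparing harmonics, we see that $S(\theta,I)=\alpha^{-1}\int_\R\psi(t)\,u(\theta-t\omega/\alpha,I)\,dt$. The bound follows because the norms are invariant under translations.
\end{proof}

\begin{lemma}\label{gen}
Let $S$ be twice continuously differentiable on $\A$, with $|S|_2$ small enough. Then
\[ \Theta(\theta,I)=(\theta+\partial_IS,I),\qquad\Xi(\theta,I)=(\theta,I+\partial_\theta S) \]
are diffeomorphisms of $\A$. The map $\Phi_S=\Xi\circ\Theta^{-1}$ is symplectic, it is real-analytic if $S$ is, and
\[ |\Theta^{-1}-\Id|_j+|\Phi_S-\Id|_j\lesssim|S|_{j+1},\qquad j\geq0. \]
\end{lemma}

\begin{proof}
Both maps are $C^1$-close to the identity, and $\Phi_S$ is the transformation generated by $\theta\cdot I+S$. The estimates follow from \eqref{inv}, \eqref{comp} and the identity $\Phi_S-\Id=(-\partial_IS,\partial_\theta S)\circ\Theta^{-1}$.
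\end{proof}

\begin{thebibliography}{BMM22}

\bibitem[BF24]{BF24}
S.~Barbieri and G.~Farr\'e, \emph{Nearly-optimal effective stability estimates around Diophantine tori of H\"older Hamiltonians}, arXiv:2402.10764.

\bibitem[BMM22]{BMM}
S.~Barbieri, J.-P.~Marco and J.~E.~Massetti, \emph{Analytic smoothing and Nekhoroshev estimates for H\"older steep Hamiltonians}, arXiv:2209.00612.

\bibitem[Boh35]{Boh35}
H.~Bohr, \emph{Un th\'eor\`eme g\'en\'eral sur l'int\'egration d'un polyn\^ome trigonom\'etrique}, C. R. Acad. Sci. Paris \textbf{200} (1935), 1276--1277.

\bibitem[Bou12]{Bou12}
A.~Bounemoura, \emph{Optimal stability and instability for near-linear Hamiltonians}, Ann. Henri Poincar\'e \textbf{13} (2012), 857--868.

\bibitem[Bou13]{Bou13}
A.~Bounemoura, \emph{Normal forms, stability and splitting of invariant manifolds II. Finitely differentiable Hamiltonians}, Regul. Chaotic Dyn. \textbf{18} (2013), arXiv:1212.1275.

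\bibitem[DG96]{DG96}
A.~Delshams and P.~Guti\'errez, \emph{Effective stability and KAM theory}, J. Differential Equations \textbf{128} (1996), 415--490.

\bibitem[FF19]{FF}
G.~Farr\'e and B.~Fayad, \emph{Instabilities for analytic quasi-periodic invariant tori}, arXiv:1912.01575.

\bibitem[H\"or76]{Hor76}
L.~H\"ormander, \emph{The boundary problems of physical geodesy}, Arch. Rational Mech. Anal. \textbf{62} (1976), 1--52.

\bibitem[Kri19]{Kri22}
R.~Krikorian, \emph{On the divergence of Birkhoff normal forms}, arXiv:1906.01096.

\bibitem[Nek77]{Nek77}
N.~N.~Nekhoroshev, \emph{An exponential estimate of the time of stability of nearly integrable Hamiltonian systems}, Russian Math. Surveys \textbf{32} (1977), no.~6, 1--65.

\bibitem[P\"os93]{Pos93}
J.~P\"oschel, \emph{Nekhoroshev estimates for quasi-convex Hamiltonian systems}, Math. Z. \textbf{213} (1993), 187--216.

\end{thebibliography}
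\end{document}
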